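\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,array,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}\newcommand{\dd}{\mathrm d}
\newcommand{\cv}{c_{\mathrm{CV}}}
\newcommand{\hf}{\tfrac12}
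\title[Rigidity, periods, and modularity]{Rigidity, periods, and modularity of ALG/ALG$^*$ gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C26; Secondary 14D21, 14J27, 32W20}
\keywords{Gravitational instantons, Hitchin metric, rational elliptic surfaces, complex Monge--Amp\`ere equation}

\begin{document}
\begin{abstract}
We give a short proof of Cao's theorem that the ALG and ALG$^*$ gravitational instantons of types $A_0,A_1,A_2,D_0,D_1,D_2,D_3$ are rank-two wild Hitchin moduli spaces on $\PP^1$, including the explicit formulas for their periods and end data. The main tool is a rigidity theorem. On the underlying elliptic surface $u:X\to\C$, a Ricci-flat K\"ahler metric with $|\dd u|^2=O(|u|)$ is determined by its class and volume form up to fiberwise translation. For the Hitchin metric this bound follows from the maximum principle on a single disk. The proof uses no comparison with the semiflat metric, no isomonodromic deformation, and no Torelli theorem.
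\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hitchin metrics and their ends}

Solutions of Hitchin's equations form hyperk\"ahler moduli spaces~\cite{Hit87}, and Biquard--Boalch extended the construction to Higgs fields with poles of higher order~\cite{BB04}. The $L^2$ metric is defined through a nonlinear equation, so its behavior at infinity is not visible from the definition. The established way to find that behavior is to glue local harmonic metrics and compare the result with the semiflat metric. Mazzeo--Swoboda--Weiss--Witt did this on compact curves~\cite{MSWW19}, Fredrickson--Mazzeo--Swoboda--Weiss for simple poles~\cite{FMSW22}, and Chen--Li for irregular poles on $\PP^1$~\cite{CL}.

\subsection{Gravitational instantons and modularity}

Hein constructed complete hyperk\"ahler metrics on complements of fibers in rational elliptic surfaces~\cite{Hein12}. Chen--Chen and Chen--Viaclovsky showed that every ALG or ALG$^*$ gravitational instanton lives on such a complement~\cite{CC1,CC3,CV}, and Chen--Viaclovsky--Zhang proved Torelli theorems for these spaces~\cite{CVZ}.

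Boalch's modularity conjecture predicts that all of them are Hitchin moduli spaces; see~\cite{Boa18} and~\cite[Conjecture~1.2]{FMSW26}. The periods of the tame families were computed in~\cite{FMSW26,DFY}. Cao recently proved the conjecture for the exceptional types~\cite{CaoE} and for the seven irregular types~\cite{Cao}. The latter result is the subject of this paper.

Table~\ref{tab:types} lists the seven families in the notation of~\cite{Cao}. The Higgs fields have rank two and eigenvalues $\pm\lambda$, where $\lambda^2=q(z)\dd z^2$. The coefficient $u$ is the Hitchin map $u:\cM\to\C$, and the other coefficients are parameters. The \emph{leading parameter} of a $D$ family is $h=p_0p_\infty$ in $D_0,D_2$, $\lambda_0=pb$ in $D_1$, and $p$ in $D_3$; it is nonzero.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lllll@{}}
\toprule
Type&$q(z)$&$\delta(z)$&End&Fiber at $\infty$\\
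\midrule
$A_0$&$z^3+az+u$&$1$&$\beta=5/6$&$\mathrm{II}^*$\\
$A_1$&$z^4+az^2+bz+u$&$1$&$\beta=3/4$&$\mathrm{III}^*$\\
$A_2$&$z^2+az+(a^2/4+2\mu)+uz^{-1}+c^2z^{-2}$&$z$&$\beta=2/3$&$\mathrm{IV}^*$\\
$D_0$&$p_0z^{-3}+uz^{-2}+p_\infty z^{-1}$&$z^2$&$\nu=4$&$\mathrm I_4^*$\\
$D_1$&$p^2z^{-4}+2pmz^{-3}+uz^{-2}+bz^{-1}$&$z^2$&$\nu=3$&$\mathrm I_3^*$\\
$D_2$&$p_0^2z^{-4}+2p_0m_0z^{-3}+uz^{-2}+2p_\infty m_\infty z^{-1}+p_\infty^2$&$z^2$&$\nu=2$&$\mathrm I_2^*$\\
$D_3$&$p^2+\frac{2pm}z+\frac u{z(z-1)}+\frac{c_0^2}{z^2}+\frac{c_1^2}{(z-1)^2}$&$z(z-1)$&$\nu=1$&$\mathrm I_1^*$\\
\bottomrule
\end{tabular}
\medskip
\caption{The seven families. The $A$ types are ALG with cone angle $2\pi\beta$, and the $D$ types are ALG$^*$ with logarithmic coefficient $\nu$.}\label{tab:types}
\end{table}

Write $\Omega=\omega_J+i\omega_K$, and for $\Gamma\in H_2(\cM;\Z)$ put
\[
 (r_\Gamma,Q_\Gamma)=\frac1{4\pi^2}\int_\Gamma(\omega_I,\Omega).
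\]
A \emph{root} is a class of square $-2$. A period triple is \emph{admissible} if it equals $(1,0)$ on the fiber class $F$ and vanishes on no root. The \emph{end datum} is the Chen--Viaclovsky coefficient $\cv\in\C$ for the $A$ types and the constant $\kappa_0\in\R$ for the $D$ types. Both are recalled in Section~\ref{sec:ends}.

\begin{theorem}[{Cao~\cite[Theorem~1.1]{Cao}}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Determine weights and residues from an admissible triple in the domain of Table~\ref{tab:periods}, and choose any $a\in\C$ or any positive leading parameter. Then $\cM$ with its $L^2$ metric is a smooth complete gravitational instanton of the corresponding type. It has an integral marking with the listed intersection form and the given periods. Its end datum is given by Table~\ref{tab:ends} and, in a suitably normalized chart, by $\cv=i\gamma_j\bar a$. Reflections in roots move every admissible triple into the listed domain, so every admissible triple occurs with every end datum.
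\item After a homothety and a hyperk\"ahler rotation, every gravitational instanton of the seven types is isometric to a space in \textup{(i)}, by an isometry that preserves the ordered triples. In the marking and chart induced by this isometry, the parameters are recovered from Tables~\ref{tab:periods} and~\ref{tab:ends} and from $a=i\overline{\cv}/\gamma_j$.
\end{enumerate}
\end{theorem}

\subsection{Rigidity and a gradient estimate}

We do not determine the end of the Hitchin metric directly. We show instead that the metric equals one whose end is already known. Rational elliptic surfaces are understood to be relatively minimal and to have a section. If $\Omega$ is a holomorphic symplectic form on an elliptic fibration $u$, then $\theta$ denotes the holomorphic one-form on a smooth fiber $F_u$ defined by $\Omega=\dd u\wedge\theta$.

\begin{theorem}\label{thm:rigid}
Let $u:Y\to\PP^1$ be a rational elliptic surface, and let $\Omega$ be a holomorphic symplectic form on $X=Y\setminus u^{-1}(\infty)$. Assume that $(F_u,|\theta|^2)$ has diameter $O(|u|^{-\epsilon})$ as $u\to\infty$, for some $\epsilon>0$. Let $\omega_0,\omega_1$ be K\"ahler forms on $X$ in the same de Rham class, each satisfying
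\begin{equation}\label{eq:hyp}
 \omega_i^2=\hf\Omega\wedge\bar\Omega,\qquad |\dd u|^2_{\omega_i}\le C(1+|u|).
\end{equation}
Then there is a biholomorphism $T$ of $X$ with $u\circ T=u$, $T^*\Omega=\Omega$ and $T^*\omega_0=\omega_1$.
\end{theorem}

The metrics are not assumed to be complete or comparable to each other. The closest earlier result is that of Chen--Chen~\cite[Theorem~4.4]{CC3}, in which both metrics are ALG and are asymptotic to each other. Related uniqueness theorems are due to Hein for uniformly equivalent metrics on products~\cite{Hein19} and to Collins--Jacob--Lin for complements of $\mathrm I_k$ fibers~\cite[Theorem~4.1]{CJL}. The advantage of~\eqref{eq:hyp} is that it is easy to verify for the Hitchin metric.

\begin{theorem}\label{thm:gradient}
On each moduli space of Table~\ref{tab:types}, the $L^2$ metric satisfies $|\dd u|^2\le C(1+|u|)$.
\end{theorem}

\subsection{Strategy and organization}

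By these two theorems, it suffices to match a complex surface, a holomorphic two-form and a K\"ahler class. Section~\ref{sec:higgs} identifies $\cM$ with the resolved total space of its spectral curves and proves Theorem~\ref{thm:gradient}. Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid}. Sections~\ref{sec:classes} and~\ref{sec:lattice} compute the periods and lattices, with one formula for all seven types. Section~\ref{sec:ends} reads the end data from $\Omega$, and Section~\ref{sec:real} completes the proof.

Beyond the basic theory of elliptic surfaces~\cite{Mir}, we quote the construction of the $L^2$ metric (Theorem~\ref{thm:BB}), the compactification and existence theorems for instantons (Theorem~\ref{thm:known}), and the normal form that defines $\cv$. These results also underlie~\cite{Cao}. We do not use the variation formula, the semiflat comparison or the isomonodromic transport of~\cite[Theorems~1.2--1.4]{Cao}, and we do not reprove them. We also need no Torelli theorem and no analysis with varying pole data. In particular, $a$ enters only as a modulus of the complex surface.

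The period formula and the spectral computations of Section~\ref{sec:ends} are due to Cao. We derive them again, and no statement of~\cite{Cao} is assumed.

\section{Filtered Higgs bundles and the spectral surface}\label{sec:higgs}

\subsection{Pole data and notation}\label{sub:data}

Write $q=P_u/\delta^2$ with $\delta$ as in Table~\ref{tab:types}. Then $P_u=P_0+u\delta$, and we regard $P_u$ and $\delta$ as sections of $\cO(4)$. A Higgs field has the form $\Phi=\varphi\,\dd z/\delta$ with $\varphi\in H^0(\End_0E\otimes\cO(2))$. Its eigenvalues have the prescribed polar parts exactly when $\varphi^2=P_u$ for some $u$, and then
\begin{equation}\label{eq:spectral}
 \lambda=y\,\dd z/\delta,\qquad y^2=P_0(z)+u\,\delta(z).
\end{equation}

The poles are the zeros $s$ of $\delta$, with multiplicities $n_s$ summing to four. A pole is \emph{tame} if $n_s=1$. It is \emph{ramified} if $n_s\ge2$ and $P_u(s)=0$; this zero of $P_u$ is then simple. Let $\cP$ be the set of poles that are not ramified.

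For $s\in\cP$ choose a square root $y_s$ of $P_u(s)$. Let $\lambda_s$ be the polar part of the corresponding branch of $\lambda$, and $\rho_s$ its residue. The case $y_s=0$ occurs only at a tame pole, and then $\lambda_s=0$. We choose the branches with leading coefficients $1,c,c_i,p,p_0,p_\infty$. In the order $0,1,\infty$ the residues are
\begin{equation}\label{eq:res}
 A_1:\ -b/2,\qquad A_2:\ (c,-\mu),\qquad D_1:\ m,\qquad D_2:\ (m_0,-m_\infty),\qquad D_3:\ (c_0,c_1,-m).
\end{equation}

The filtration at $s\in\cP$ is given by a line $E_s^-\subset E_s$ on which $\varphi(s)$ acts by $-y_s$, together with weights $\alpha_s^-$ on $E_s^-$ and $\alpha_s^+$ on $E_s^+=E_s/E_s^-$. In a local coordinate $w$, a frame vector of weight $\alpha$ has norm comparable to $|w|^\alpha$. The total parabolic degree is zero, and up to tensoring by a flat filtered line bundle only $t_s=\alpha_s^+-\alpha_s^-$ matters. If $y_s\ne0$, then $E$ splits into eigenlines near $s$ and $t_s$ may be any real number. If $y_s=0$, then $-1<t_s<0$. At a ramified pole the filtration consists of the lattices $\varphi^kE$, with equally spaced weights, and has no parameter.

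An elementary modification at $s\in\cP$ changes $\deg E$ by one. It replaces $t_s$ by $t_s\pm1$ if $y_s\ne0$, and by $-1-t_s$ if $y_s=0$. When $y_s\ne0$ we may also exchange the two labels, which negates $(t_s,\rho_s)$. These operations and twisting by $\cO(1)$ change neither the moduli space nor its metric. \emph{We always use a lattice of degree $-1$.} The weights $(\alpha_s,1-\alpha_s)$ of~\cite{Cao} then correspond to
\begin{equation}\label{eq:weights}
 t_s=2\alpha_s-1,\qquad\text{except that }t_\infty=2\alpha_\infty-2\text{ in }A_2\text{ and }D_2.
\end{equation}

\subsection{The \texorpdfstring{$L^2$}{L2} metric}

\begin{theorem}[Biquard--Boalch]\label{thm:BB}
On a compact Riemann surface, prescribe unramified polar parts $\pm\lambda_s$ and weights as above at finitely many points. The stable filtered Higgs bundles with these data have a smooth coarse moduli space. It is the hyperk\"ahler quotient formed by the irreducible solutions $(A,\Phi)$ of Hitchin's equations that differ from the models
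\[
 \bigl(\dd+i\diag(\alpha_s^+,\alpha_s^-)\,\dd\arg w,\ \diag(\lambda_s,-\lambda_s)\bigr)
\]
by elements of a weighted Sobolev space contained in $L^2$. In this space the solution depends smoothly on the Higgs bundle.
\end{theorem}

See~\cite[Theorems~0.1, 5.4, 6.1 and Section~7]{BB04}. After multiplying $\Phi$ by a phase, which is an isometry, one may assume that the model flat connection has distinct residue eigenvalues at each tame pole. The last assertion is the implicit function theorem: the gauge Laplacian has index zero~\cite[Lemma~5.1]{BB04} and, by stability, no trace-free kernel.

We normalize the metric as in~\cite{Cao}. Write a tangent vector as $\mathbf v=(\dot A^{0,1},\dot\Phi)=(B\,\dd\bar z,f\,\dd z)$, and let $\dd\mathrm A$ be Euclidean area. On harmonic representatives,
\begin{equation}\label{eq:metric}
 \|\mathbf v\|^2=4\int(|B|^2+|f|^2)\,\dd\mathrm A,\qquad
 \Omega(\mathbf v_1,\mathbf v_2)=-4\int\tr(B_1f_2-B_2f_1)\,\dd\mathrm A.
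\end{equation}
As in any symplectic quotient, the K\"ahler forms can be evaluated on arbitrary tangent vectors to the space of solutions. The form $\Omega$ can be evaluated on arbitrary tangent vectors to the space of Higgs pairs.

\subsection{The spectral surface}

We work under the following condition, in which $\varepsilon$ ranges over $\{\pm1\}^\cP$.
\begin{equation}\label{eq:star}
 \begin{gathered}
 -1<t_s<0\quad\text{at each tame pole with }\rho_s=0;\\
 \text{if no pole is ramified,}\quad\Bigl|\sum\varepsilon_st_s\Bigr|<1\quad\text{whenever}\quad\sum\varepsilon_s\rho_s=0.
 \end{gathered}
\end{equation}
A one-form on $\PP^1$ with polar parts $\varepsilon_s\lambda_s$ exists exactly when its residues sum to zero. Hence, if no pole is ramified,
\begin{equation}\label{eq:split}
 \sum\varepsilon_s\rho_s=0\iff P_u=G^2\text{ for some $u$ and some }G\in H^0(\cO(2))\text{ with }G(s)=\varepsilon_sy_s.
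\end{equation}
If some pole is ramified, then $P_u$ is never a square.

Equation~\eqref{eq:spectral} defines a surface in $\operatorname{Tot}\cO(2)\times\C_u$. It has one ordinary double point over each pole $s\in\cP$ with $y_s=0$ and is smooth elsewhere. Let $S$ be its minimal resolution, with exceptional curves $C_s$. The next proposition uses the classical apparent singularity of Painlev\'e theory. Descriptions of these moduli spaces as elliptic surfaces were given by Ivanics--Stipsicz--Szab\'o~\cite{ISS1,ISS2}.

\begin{proposition}\label{prop:surface}
Under~\eqref{eq:star}, there is a holomorphic family $\cE\to\PP^1\times S$ that contains each stable filtered Higgs bundle exactly once.
\end{proposition}

\begin{proof}
Let $N\subset E$ be an invariant line subbundle. Put $\varepsilon_s=-1$ if $N_s=E_s^-$ and $\varepsilon_s=1$ otherwise. Then no pole is ramified, and $\sum\varepsilon_s\rho_s=0$ by~\eqref{eq:split}. The parabolic degree of $N$ is $\deg N+\hf+\hf\sum\varepsilon_st_s$. By~\eqref{eq:star} it is negative for $\deg N<0$ and positive for $\deg N\ge0$. Thus stability and semistability both mean that no invariant line subbundle has nonnegative degree.

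Write $E=\cO(k)\oplus\cO(-1-k)$ with $k\ge0$. The lower left entry of $\varphi$ is a section of $\cO(1-2k)$. Stability therefore means that $k=0$ and this entry is nonzero. Let $z_*$ be its zero, and choose an affine coordinate that is finite at $z_*$. An automorphism of $E$ brings $\varphi$ to the unique form
\begin{equation}\label{eq:normal}
 \varphi=\begin{pmatrix}y&\dfrac{P_u(z)-y^2}{z-z_*}\\[6pt] z-z_*&-y\end{pmatrix},\qquad y^2=P_u(z_*).
\end{equation}
So the pairs $(E,\varphi)$ correspond to the points $(z_*,y,u)$ of~\eqref{eq:spectral}.

The line $E_s^-$ is determined by $\varphi$ unless $y_s=0$. In that case take $s=0$ and put $R=P_u(z_*)/z_*$, which can replace $u$ as a coordinate near $z_*=0$. Then $\varphi(0)=\left(\begin{smallmatrix}y&R\\-z_*&-y\end{smallmatrix}\right)$ identifies the surface $y^2=z_*R$ locally with the nilpotent cone. Adding a line in $\ker\varphi(0)$ gives the minimal resolution of this cone. Where the line is spanned by $(1,x)$, we have coordinates $(x,R)$ with
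\begin{equation}\label{eq:chart}
 y=-Rx,\qquad z_*=Rx^2.
\end{equation}

Stable objects have only scalar automorphisms. Requiring the gluing maps to fix the generator $e=(1,0)$ of $H^0(E)$ therefore joins the local families~\eqref{eq:normal} into a global one.
\end{proof}

If no pole is ramified, the classifying map $S\to\cM$ is a holomorphic bijection between complex manifolds, and we identify the two.

\subsection{Ramified poles}\label{sub:ram}

In $A_0,D_0,D_1$ the metric is constructed on a cover, following Eper--Szab\'o and Cao; see~\cite[Section~2.5]{Cao}. We choose a cover on which no reducible point can occur.

Let $\widetilde C\to\PP^1$ be a double cover with six branch points, which include the ramified poles and no other pole. Near a ramified pole $s$, in a suitable frame and coordinate, $\varphi$ is a unit times $\left(\begin{smallmatrix}0&w\\1&0\end{smallmatrix}\right)$. The eigenvectors $(\pm\sqrt w,1)$ span a lattice $\widetilde E$ on $\widetilde C$. It consists of the sections of the pullback of $E$ whose value over $s$ lies in $\ker\varphi(s)$. The two eigenlines have equal weights, and their polar parts are nonzero, unramified and without residue. Since $\widetilde C$ has genus two, no $P_u$ becomes a square on it. Hence $\widetilde E$ is always irreducible.

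We obtain a holomorphic map from $S$ to the fixed locus of the deck involution in the moduli space for $\widetilde C$. This locus is a hyperk\"ahler submanifold. At a fixed point the involution lifts to the bundle, uniquely up to sign. The points at which one lift acts trivially over all auxiliary branch points form an open subset. They are exactly the bundles that descend to $\PP^1$, and the descent is unique. Thus $S$ maps biholomorphically onto this subset.

Half of the induced metric is the $L^2$ metric of $\cM=S$. It is given by the integrals~\eqref{eq:metric} over $\PP^1$, which are conformally invariant and unaffected by the auxiliary points.

\subsection{The differential of the Hitchin map}

Differentiating $\tr\Phi^2=2q\,\dd z^2$ along $\mathbf v=(B\,\dd\bar z,f\,\dd z)$ gives, at every point away from the poles,
\begin{equation}\label{eq:du}
 \dd u(\mathbf v)=\tr(\varphi f).
\end{equation}

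\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
We use Simpson's estimate for the Higgs field~\cite[Lemma~2.7]{Sim92}, whose proof is short in rank two. Fix a closed disk $|w|\le1$ in the $z$-plane away from the poles, write $\Phi=\phi\,\dd w$, and take norms in the harmonic metric. Hitchin's equation and an identity for trace-free $2\times2$ matrices give
\[
 \partial_w\partial_{\bar w}\log|\phi|^2\ge\frac{|[\phi,\phi^*]|^2}{|\phi|^2}
 =2\,\frac{|\phi|^4-|\tr\phi^2|^2}{|\phi|^2}.
\]
Let $M$ be the maximum of $(1-|w|^2)^2|\phi|^2$. At a maximum point the left side is at most $2(1-|w|^2)^{-2}$, so $M^2-M\le\sup|\tr\phi^2|^2$. Hence $M\le1+\sup|\tr\phi^2|\le C(1+|u|)$. Squaring~\eqref{eq:du} and integrating over $|w|<1/2$ gives $|\dd u(\mathbf v)|^2\le C(1+|u|)\|\mathbf v\|^2$.
\end{proof}

\begin{lemma}\label{lem:Omega}
On $\cM=S$ we have $\Omega=2\pi\,\dd u\wedge\dd z_*/y$.
\end{lemma}

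\begin{proof}
Choose a bump function $\chi$, supported in the $z$-plane away from the poles, with $\int\chi\,\dd\mathrm A=1/4$. By~\eqref{eq:metric} and~\eqref{eq:du}, the deformation $\Xi=(\chi\varphi\,\dd\bar z,0)$ satisfies $\iota_\Xi\Omega=-\dd u$. It suffices to show that $\Xi(z_*)=y/2\pi$.

In the frame~\eqref{eq:normal}, $z_*$ is the zero of $e\wedge\varphi e=z-z_*$. The variation of the holomorphic section $e$ satisfies $\partial_{\bar z}\dot e=-\chi\varphi e$. So the section $e\wedge\dot e$ of $\cO(-1)$ has $\bar z$-derivative $-\chi\cdot(z-z_*)$, and Cauchy's formula gives $(e\wedge\dot e)(z_*)=1/4\pi$. Since $\varphi e=ye$ at $z_*$, the variation of $e\wedge\varphi e$ there is $-2y\,e\wedge\dot e=-y/2\pi$. Its zero therefore moves with velocity $y/2\pi$.
\end{proof}

From now on we write $z$ for the function $z_*$ on $S$. Thus
\begin{equation}\label{eq:Omega}
 \Omega=4\pi\,\dd\lambda,\qquad\theta=2\pi\,\dd z/y.
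\end{equation}

\section{Rigidity of Ricci-flat metrics on elliptic surfaces}\label{sec:rigid}

Step~1 below is a global form of the $\partial\bar\partial$-lemma up to translation, due to Gross--Wilson~\cite{GW} and used in~\cite{Hein12,CC3}. Step~2 begins with Calabi's uniqueness argument. The new point is that the potential can be normalized to have mean zero on every fiber. A one-sided bound on the fibers then forces its energy either to vanish or to grow faster than every power.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Define the holomorphic vector field $\Xi$ by $\iota_\Xi\Omega=-\dd u$. It is tangent to the fibers, and $\theta(\Xi)=1$. The volume condition in~\eqref{eq:hyp} makes $|\Xi|_{\omega_i}$ a universal multiple of $|\dd u|_{\omega_i}$. Hence, for large $|u|$,
\begin{equation}\label{eq:two}
 i\,\dd u\wedge\dd\bar u\le C|u|\,\omega_i,\qquad \omega_i|_{F_u}\le C|u|\,i\theta\wedge\bar\theta.
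\end{equation}
Let $\mathcal A$ be the common area of the fibers.

\emph{Step 1: A global potential.} Write $\omega_1-\omega_0=\dd\alpha$ with $\alpha$ real, so that $\bar\partial\alpha^{0,1}=0$. The current $u_*(\Omega\wedge\alpha^{0,1})$ on $\C$ has type $(1,0)$ and is $\bar\partial$-closed, so it is a holomorphic one-form. Therefore
\[
 f(u)=\mathcal A^{-1}\int_{F_u}\theta\wedge\alpha^{0,1}
\]
extends to an entire function. The field $f(u)\Xi$ has a complete flow $T_t$ because the fibers are compact. This flow preserves $u$, $\Omega$ and $\Xi$.

By Cartan's formula, $T_1^*\omega_0-\omega_0=\dd\alpha'$ for a real form with $(\alpha')^{0,1}=f\,\iota_\Xi\int_0^1T_t^*\omega_0\,\dd t$. On a smooth fiber, $\theta\wedge\iota_\Xi\omega=\omega$ for every two-form $\omega$. Thus $\int_{F_u}\theta\wedge(\alpha-\alpha')^{0,1}=0$, and $(\alpha-\alpha')^{0,1}$ is $\bar\partial$-exact on every smooth fiber.

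Since $\C$ is Stein, $H^1(X,\cO)=H^0(\C,R^1u_*\cO)$. The sheaf $R^1u_*\cO$ is a line bundle with fibers $H^1(F_u,\cO)$. Hence $(\alpha-\alpha')^{0,1}$ is $\bar\partial$-exact on $X$. We replace $\omega_0$ by $T_1^*\omega_0$, which still satisfies~\eqref{eq:hyp}. Then $\omega_1=\omega_0+i\partial\bar\partial\psi$ for a real function $\psi$.

\emph{Step 2: Normalization on the fibers.} Put $\omega_+=\omega_0+\omega_1$. Equality of the volume forms gives
\begin{equation}\label{eq:harm}
 i\partial\bar\partial\psi\wedge\omega_+=0.
\end{equation}
So the distribution $u_*(\psi\omega_+)$ is a harmonic function on $\C$, and its pullback to $X$ is pluriharmonic. Subtracting $(2\mathcal A)^{-1}$ times this pullback from $\psi$, we may assume that $\int_{F_u}\psi\,\omega_+=0$ on every smooth fiber.

For large $|u|$ set
\[
 N(u)=\int_{F_u}\psi^2\omega_+,\qquad D(u)=\int_{F_u}i\partial\psi\wedge\bar\partial\psi.
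\]
By the normalization, subtracting a constant from $\psi$ can only increase $N(u)$. The second bound in~\eqref{eq:two} and the Poincar\'e inequality on the flat torus $(F_u,|\theta|^2)$ therefore give
\begin{equation}\label{eq:poinc}
 N(u)\le C|u|^{1-2\epsilon}D(u).
\end{equation}
Integration by parts on the fiber gives
\[
 D(u)=\int_{F_u}\psi\,(\omega_0-\omega_1)\le\int_{F_u}|\psi|\,\omega_+\le\bigl(2\mathcal A\,N(u)\bigr)^{1/2}.
\]
Together these imply $N(u)\le C|u|^2$.

\emph{Step 3: The energy vanishes.} Let $\mathsf E(R)=\int_{|u|<R}i\partial\psi\wedge\bar\partial\psi\wedge\omega_+$. Take a cutoff $\chi(u)$ that equals one for $|u|\le R$, vanishes for $|u|\ge2R$, and has Euclidean gradient at most $C/R$. Multiply~\eqref{eq:harm} by $\chi^2\psi$ and integrate by parts. By Cauchy--Schwarz, for large $R$,
\[
 \mathsf E(R)\le4\int_X\psi^2\,i\partial\chi\wedge\bar\partial\chi\wedge\omega_+
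 \le\frac C{R^2}\int_{R<|u|<2R}N(u)\,i\,\dd u\wedge\dd\bar u.
\]
The bound on $N$ gives $\mathsf E(R)\le CR^2$. Using~\eqref{eq:poinc} and the first bound in~\eqref{eq:two} instead, we get
\[
 \mathsf E(R)\le CR^{-1-2\epsilon}\int_{R<|u|<2R}i\partial\psi\wedge\bar\partial\psi\wedge i\,\dd u\wedge\dd\bar u
 \le CR^{-2\epsilon}\,\mathsf E(2R).
\]
For large $R$ the last coefficient is at most $1/8$. Then $\mathsf E(R)\le8^{-k}\mathsf E(2^kR)\le C2^{-k}R^2$ for every $k$. Thus $\psi$ is constant and $\omega_1=\omega_0$.
\end{proof}

\section{Characteristic classes of the universal family}\label{sec:classes}

Let $H\in H^2(S;\Z)$ be the class of a fiber of $z:S\to\PP^1$. For $s\in\cP$, let $\sigma_s$ be the section of $u$ given by $(z,y)=(s,-y_s)$, and put $e_s=\sigma_s-H/2$. The fiber of $z$ over a pole is
\begin{equation}\label{eq:fibers}
 \sigma_s+\sigma_s'\ \text{ if }y_s\ne0,\qquad 2\sigma_s+C_s\ \text{ if }y_s=0,\qquad\text{twice a section if $s$ is ramified}.
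\end{equation}
Here $\sigma_s'$ is the section $(s,y_s)$, and the second case follows from~\eqref{eq:chart}.

\begin{lemma}\label{lem:chern}
The class $\Delta=c_2-c_1^2/4$ of $\cE$ satisfies $\int_{\PP^1}\Delta=H/2$. For $s\in\cP$ we have $c_1(\cE_s^+)-c_1(\cE_s^-)=2e_s$.
\end{lemma}

\begin{proof}
The section $e$ vanishes nowhere, so $c_2(\cE)=0$. The section $e\wedge\varphi e$ of $\det\cE\otimes\cO(2)$ cuts out the graph of $z$, so $c_1(\cE)=H-[\mathrm{pt}]$. This gives the first formula.

The image of $e$ in $\cE_s^+$ vanishes exactly along $\sigma_s$, and to first order. For $y_s=0$ it is the coordinate $x$ of~\eqref{eq:chart}, up to sign. For $y_s\ne0$ it can be identified with $(\varphi(s)+y_s)e=(y+y_s,s-z)$. Hence $c_1(\cE_s^+)=\sigma_s$ and $c_1(\cE_s^-)=H-\sigma_s$.
\end{proof}

The following formula is equivalent to those of~\cite[Section~4]{Cao}. We apply Chern--Weil theory with singularities, as in~\cite{KM}, to the flat connections rather than the unitary ones. This treats the three forms together and needs no pointwise expansion at the poles.

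\begin{proposition}\label{prop:classes}
Under~\eqref{eq:star},
\begin{equation}\label{eq:classes}
 \frac{[\omega_I]}{4\pi^2}=\frac H2-\sum_{s\in\cP}t_se_s,\qquad
 \frac{[\Omega]}{4\pi^2}=4i\sum_{s\in\cP}\rho_se_s.
\end{equation}
\end{proposition}

\begin{proof}
Assume first that no pole is ramified. Map a closed oriented surface $\Sigma$ smoothly to $S$, and pull $\cE$ back to $\PP^1\times\Sigma$. Near a pole identify $\cE$ with the pullback of $\cE_s^+\oplus\cE_s^-$ from $\Sigma$. We do this holomorphically along $\PP^1$, and compatibly with the eigenlines if $y_s\ne0$. Choose a Hermitian metric $h_0$ that equals $|w|^{2\alpha_s^+}h^+\oplus|w|^{2\alpha_s^-}h^-$ there, with $h^\pm$ pulled back from $\Sigma$.

In unitary frames every member of the family lies in the space of Theorem~\ref{thm:BB}. Indeed, $\Phi$ is diagonal if $y_s\ne0$, and its off-diagonal entries are $O(|w|^{t_s})$ and $O(|w|^{-1-t_s})$ if $y_s=0$. Applying the positive gauge transformation determined by the harmonic metric gives a smooth family of solutions $(A,\Phi)$ on $(\cE,h_0)$. The determinant does not vary in moduli, so we keep only trace-free parts.

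For $|\zeta|=1$ the connections $\cD=A+\zeta\Phi+\bar\zeta\Phi^*$ are flat. Expanding with~\eqref{eq:metric} gives
\begin{equation}\label{eq:AB}
 -\int_{\PP^1}\tr(\dot\cD_1\wedge\dot\cD_2)=\bigl(\omega_I+i\Rea(\zeta\Omega)\bigr)(\mathbf v_1,\mathbf v_2).
\end{equation}
Extend the bundle across the poles by the unitary frames, which does not change its topology. Let $\mathbf D_0$ be a smooth unitary connection on $\PP^1\times\Sigma$ that is diagonal and pulled back from $\Sigma$ near the poles. Let $\mathbf D=\mathbf D_0+\mathbf b$ agree with $\cD$ along $\PP^1$ and with $\mathbf D_0$ along $\Sigma$.

The curvature $\mathbf F$ of $\mathbf D$ vanishes along $\PP^1$. Its mixed components are the derivatives of $\cD$ along $\Sigma$, up to infinitesimal unitary gauge transformations. By~\eqref{eq:AB},
\[
 \int_\Sigma\bigl(\omega_I+i\Rea(\zeta\Omega)\bigr)=\frac12\int\tr\mathbf F^2
 =4\pi^2\int\Delta+\int\dd\tr\Bigl(\mathbf b\wedge\mathbf F_0+\tfrac12\mathbf b\wedge\mathbf D_0\mathbf b+\tfrac13\mathbf b^3\Bigr).
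\]
The last integral is the limit of the integrals outside disks $|w|<\varrho$ around the poles.

On $\{|w|=\varrho\}\times\Sigma$ the form $\mathbf b$ is a multiple of $\dd\arg w$, so its quadratic and cubic terms vanish. Write
\[
 \mathbf b=\diag(b_s,-b_s)+\mathbf b',\qquad b_s=\tfrac i2t_s\,\dd\arg w+2\Rea(\zeta\lambda_s).
\]
Since $\mathbf b'\in L^2$, its boundary integral tends to zero along some sequence $\varrho\to0$. By Lemma~\ref{lem:chern}, the difference of the diagonal entries of $\mathbf F_0$ has integral $-4\pi i\,e_s\cdot\Sigma$. The inner boundary is oriented clockwise, so the pole contributes
\[
 4\pi i\,(e_s\cdot\Sigma)\oint b_s=4\pi^2(e_s\cdot\Sigma)\bigl(-t_s+i\Rea(4i\zeta\rho_s)\bigr).
\]
With Lemma~\ref{lem:chern} this proves~\eqref{eq:classes}.

If some pole is ramified, apply the same calculation on the cover of Section~\ref{sub:ram} and divide by two. A ramified pole has $t=\rho=0$ upstairs and gives no boundary term. The modification defining $\widetilde E$ changes $\int\Delta$ by $\hf\deg(\cE_s/K)-\hf\deg K$, where $K=\ker\varphi(s)$. This vanishes because $\varphi(s)$ maps $\cE_s/K$ isomorphically onto $K$.
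\end{proof}

\section{Integral lattices and compact periods}\label{sec:lattice}

\subsection{The elliptic compactification}

For a quartic $a_4z^4+\dots+a_0$ put
\[
 \mathsf I=12a_4a_0-3a_3a_1+a_2^2,\qquad
 \mathsf J=72a_4a_2a_0+9a_3a_2a_1-27a_4a_1^2-27a_3^2a_0-2a_2^3.
\]
The Jacobian of the associated genus-one curve is $\eta^2=\xi^3-27\mathsf I\xi-27\mathsf J$. The discriminant of the quartic is $\operatorname{disc}=(4\mathsf I^3-\mathsf J^2)/27$, and $j=256\,\mathsf I^3/\operatorname{disc}$.

\begin{lemma}\label{lem:compact}
The surface $S$ is the complement of a fiber $F_\infty$ in a rational elliptic surface $Y$, and $\operatorname{div}\dd\lambda=-F_\infty$. The type of $F_\infty$ is the one in Table~\ref{tab:types}. In $D_0,D_1,D_2,D_3$ we have $\mathsf I\sim u^2$ and $j\sim j_0u^\nu$, where respectively
\begin{equation}\label{eq:j0}
 j_0=256/h^2,\quad-64/\lambda_0^2,\quad16/h^2,\quad-64/p^2.
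\end{equation}
\end{lemma}

\begin{proof}
Put $u'=1/u$ and $y'=y/u$. The equation $y'^2=u'(u'P_0+\delta)$ completes $S$ to a surface $\bar S$ of degree two over $\PP^1\times\PP^1$, with branch curve of bidegree $(4,2)$. The singular points of $\bar S$ lie over $u'=0$ and the poles. They are rational double points, of type $A_{2n_s-1}$ for $s\in\cP$ and $D_{2n_s}$ otherwise. So the minimal resolution $Y$ has $K_Y=-F$. It has a section over each pole, and it is rational because $(z,y)$ are birational coordinates. The form $\dd\lambda$ has no zero or pole on $S$, so its divisor is $-F_\infty$.

In $A_0,A_1,A_2$ the degrees of $(\mathsf I,\mathsf J)$ in $u$ are $(\le0,1)$, $(1,\le1)$ and $(\le1,2)$. These give the types $\mathrm{II}^*,\mathrm{III}^*,\mathrm{IV}^*$. In the four $D$ families $\mathsf I\sim u^2$, and $\operatorname{disc}$ has leading term $h^2u^2$, $-4\lambda_0^2u^3$, $16h^2u^4$ and $-4p^2u^5$. These give $\mathrm I_\nu^*$ and~\eqref{eq:j0}.
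\end{proof}

\subsection{The intersection form}

For $\Gamma\in H_2(S;\Z)$ put $k=H\cdot\Gamma/2$ and $x_s=e_s\cdot\Gamma$.

\begin{lemma}\label{lem:lattice}
The classes $H$ and $e_s$ form a basis of $H^2(S;\R)$. The map $\Gamma\mapsto(k;(x_s)_{s\in\cP})$ identifies $H_2(S;\Z)$ with the group of tuples such that $2k\in\Z$ and $x_s-k\in\Z$, and such that $k\in\Z$ if some pole is ramified. Moreover $F=(1;0)$ and
\begin{equation}\label{eq:form}
 \Gamma^2=-2\sum_{s\in\cP}n_sx_s^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the union of the fibers~\eqref{eq:fibers}. Its complement is the product of a punctured sphere with $\C$, so it has no cohomology in degrees two and three. Each connected component of $Z$ is an affine line, possibly with one sphere attached, so its Borel--Moore homology vanishes in degree one.

The exact sequence of the pair now shows that $H^3(S;\Z)=0$. It also shows that $H^2(S;\Z)$ is generated by the components of $Z$, subject only to the equality of the classes~\eqref{eq:fibers}. Thus $H_2(S;\Z)=\operatorname{Hom}(H^2(S;\Z),\Z)$, which is the stated group. Since $H\cdot F=2$ and $\sigma_s\cdot F=1$, we have $F=(1;0)$.

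We compute intersections on the rational homology manifold $\bar S$, whose second homology is spanned by $F$, $H$ and the closures of the $e_s$. Each $e_s$ is orthogonal to $F$, to $H$ and to the other $e_{s'}$.

If $y_s\ne0$, the singular point over $s$ has an equation $\xi_+\xi_-=w^{2n_s}$. The curves $\sigma_s,\sigma_s'$ are its two axes, so they meet with multiplicity $1/2n_s$. From $\sigma_s\cdot(\sigma_s+\sigma_s')=0$ we get $e_s^2=\sigma_s^2=-1/2n_s$. If $y_s=0$, then $e_s=-C_s/2$ and the same formula holds. A compact class is orthogonal to $F$, so $\Gamma=kF-\sum2n_sx_se_s$. This gives~\eqref{eq:form}.
\end{proof}

\subsection{Recovering weights and residues}\label{sub:inverse}

By Proposition~\ref{prop:classes},
\begin{equation}\label{eq:periods}
 r_\Gamma=k-\sum t_sx_s,\qquad Q_\Gamma=4i\sum\rho_sx_s.
\end{equation}
In particular $(r_F,Q_F)=(1,0)$. Lemma~\ref{lem:lattice} shows that the classes in Table~\ref{tab:periods} complete $F$ to an integral basis with the listed Gram matrix. Substituting~\eqref{eq:res} and~\eqref{eq:weights} into~\eqref{eq:periods} and solving gives the inverse formulas, which agree with~\cite[Table~2]{Cao}.

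\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}\setlength{\tabcolsep}{5pt}
\begin{tabular}{@{}lllll@{}}
\toprule
Type&Basis besides $F$&Gram&Weights and residues&Domain\\
\midrule
$A_0,D_0$&none&$0$&none&\\
\midrule
$A_1$&$\Gamma_1=(\hf;-\hf)$&$\langle-2\rangle$&$\alpha=r_1$,\quad$b=-iQ_1$&$0\le r_1\le1$\\
\midrule
$A_2$&$\Gamma_1=(\hf;-\hf,-\hf)$&$-A_2$&$\alpha_0=\frac{1-r_2}2$,\quad$\alpha_\infty=r_1+\frac{1+r_2}2$&$r_1,r_2\ge0$\\
&$\Gamma_2=(0;1,0)$&&$c=-\frac i4Q_2$,\quad$\mu=-\frac i4(2Q_1+Q_2)$&$r_1+r_2\le1$\\
\midrule
$D_1$&$\Gamma_1=(0;1)$&$\langle-4\rangle$&$\alpha=\frac{1-r_1}2$,\quad$m=-\frac i4Q_1$&all $r_1$\\
\midrule
$D_2$&$\Gamma_1=(\hf;-\hf,-\hf)$&$\langle-2\rangle^{\oplus2}$&$\alpha_0=\frac{r_1+r_2+1}2$,\quad$\alpha_\infty=\frac{r_1-r_2+1}2$&all $r_1,r_2$\\
&$\Gamma_2=(-\hf;-\hf,\hf)$&&$m_0=\frac i4(Q_1+Q_2)$,\quad$m_\infty=\frac i4(Q_2-Q_1)$&\\
\midrule
$D_3$&$\Gamma_0=(0;1,0,0)$&$-A_3$&$\alpha_s=\frac{1-r_s}2$,\quad$c_s=-\frac i4Q_s$\quad$(s=0,1)$&$r_0,r_c,r_1\ge0$\\
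&$\Gamma_c=(\hf;-\hf,-\hf,-\hf)$&&$\alpha_\infty=r_c+\frac{r_0+r_1}2$&$r_0+r_c+r_1\le1$\\
&$\Gamma_1=(0;0,1,0)$&&$m=-\frac i4(2Q_c+Q_0+Q_1)$&\\
\bottomrule
\end{tabular}
\medskip
\caption{Integral bases and inverse period maps. The pair $(r_\bullet,Q_\bullet)$ is the period on $\Gamma_\bullet$, and the triple is required to be admissible.}\label{tab:periods}
\end{table}

Since the pole orders sum to four, \eqref{eq:form} gives two kinds of roots. Those of the first kind have $x_s=\pm1$ at one tame pole and $x_s=0$ elsewhere. Those of the second kind have all $x_s=\pm\hf$, and exist only if no pole is ramified. So the triple~\eqref{eq:periods} is admissible exactly when
\begin{equation}\label{eq:adm}
 \begin{gathered}
 t_s\notin\Z\quad\text{at each tame pole with }\rho_s=0;\\
 \text{if no pole is ramified,}\quad\sum\varepsilon_st_s\notin1+2\Z\quad\text{whenever}\quad\sum\varepsilon_s\rho_s=0.
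 \end{gathered}
\end{equation}
This condition is preserved by exchanges of labels and by an even number of elementary modifications. It follows from~\eqref{eq:star}. Conversely, it implies~\eqref{eq:star} in the region
\begin{equation}\label{eq:alcove}
 \sum|t_s|\le1,\qquad t_s\le0\text{ at tame poles}.
\end{equation}

For $A_1,A_2,D_3$ this region is the domain in Table~\ref{tab:periods}. It is the closed alcove of the affine Weyl group generated by reflections in the roots, so it meets every orbit of real periods. For $A_0,D_0,D_1$ condition~\eqref{eq:star} is empty. For $D_2$, the translates of the square~\eqref{eq:alcove} by integer vectors of even sum cover the plane, so elementary modifications move any $t$ into it. This shifts $r_1,r_2$ by integers, and we compensate by adding multiples of $F$ to $\Gamma_1,\Gamma_2$.

Thus every parameter in Theorem~\ref{thm:main}(i) satisfies~\eqref{eq:star} for a suitable lattice, and $\cM$ has the asserted marking and periods.

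\section{The parameters at infinity}\label{sec:ends}

\subsection{The models and known results}

We scale all models so that their fibers have area $4\pi^2$. The ALG model is flat, with coordinates $U\in\C$ and $v\in\C/\Lambda$ subject to $(U,v)\sim(e^{2\pi i\beta}U,e^{-2\pi i\beta}v)$. Its holomorphic form is $\dd U\wedge\dd v$. Here
\[
 \Lambda=\frac{2\pi}{\sqrt{\Ima\tau_0}}(\Z+\tau_0\Z),\qquad\tau_0=i\text{ for }A_1,\qquad\tau_0=e^{2\pi i/3}\text{ for }A_0,A_2.
\]
Put $r=|U|$ and $u_{\mathrm{mod}}=U^{1/\beta}$.

The ALG$^*$ model is a $\Z_2$ quotient of a Gibbons--Hawking space with metric and holomorphic form
\[
 V(|\dd U|^2+\dd\vartheta^2)+V^{-1}\Theta^2,\qquad\dd U\wedge(V\dd\vartheta+i\Theta),\qquad V=\kappa_0+\frac\nu\pi\log r.
\]
Here $r=|U|$, $\vartheta\in\R/2\pi\Z$, and $\Theta$ is a connection form with period $2\pi$ on the circle fibers. Put $u_{\mathrm{mod}}=U^2$.

A gravitational instanton of one of the seven types is a complete hyperk\"ahler four-manifold whose triple approaches the corresponding model triple at a polynomial rate, with all derivatives.

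\begin{theorem}[Hein, Chen--Chen, Chen--Viaclovsky]\label{thm:known}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $(X,\omega,\Omega)$ be an instanton of one of the seven types. Then $X=Y\setminus F_\infty$ for a rational elliptic surface $Y$ and a fiber of the type in Table~\ref{tab:types}, and $\operatorname{div}\Omega=-F_\infty$. The fibration satisfies $u=Cu_{\mathrm{mod}}(1+O(r^{-\epsilon}))$ for some $C\ne0$ and $\epsilon>0$, with the corresponding bounds on derivatives.
\item Let $(Y,F_\infty,\Omega)$ be of this form, and fix a K\"ahler class on $Y$ with fiber area $4\pi^2$. For the $A$ types there is an ALG instanton $(Y\setminus F_\infty,\omega,\Omega)$ with $\omega$ in the restricted class. For the $D$ types and any $\kappa_0\in\R$, there are $\varkappa>0$ and an ALG$^*$ instanton $(Y\setminus F_\infty,\omega,\varkappa\Omega)$ with parameter $\kappa_0$ and with $\omega$ in the restricted class.
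\end{enumerate}
\end{theorem}

See~\cite[Theorem~4.14]{CC1}, \cite[Theorems~1.2--1.4]{CC3} and~\cite[Theorem~A and Section~3.1]{CV}. Part (b) refines the construction of~\cite{Hein12}.

By (a), the distant fibers of $u$ are $C^1$-close to model fibers, with an error that decays like a power of $r$. In the ALG case they have bounded diameter and $|\dd u|^2\asymp|u|^{2-2\beta}$. In the ALG$^*$ case they have diameter $O(\sqrt{\log|u|})$ and $|\dd u|^2\asymp|u|/\log|u|$. Along a fiber $|\theta|\asymp|\dd u|^{-1}$. Since $1/2<\beta<1$, \emph{every instanton of the seven types satisfies both the diameter hypothesis and~\eqref{eq:hyp} in Theorem~\ref{thm:rigid}.}

The next two propositions apply to any instanton metric on $S$. In each we compute the periods of $\theta$ once from the model and once from the spectral curve.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
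\toprule
Type&$\ell_j$&$K_j$\\
\midrule
$A_0$&$\frac45(\frac34)^{1/4}B(\frac16,\frac12)$&$8\pi$\\
$A_1$&$\frac23B(\frac14,\frac14)$&$4\pi$\\
$A_2$&$(\frac34)^{1/4}B(\frac16,\frac12)$&$4\pi$\\
\bottomrule
\end{tabular}\qquad
\begin{tabular}{@{}ll@{}}
\toprule
Type&Leading parameter\\
\midrule
$D_0$&$|h|=e^{-\pi\kappa_0}/(16\pi^4)$\\
$D_1$&$|\lambda_0|=e^{-\pi\kappa_0}/(8\pi^3)$\\
$D_2$&$|h|=e^{-\pi\kappa_0}/(4\pi^2)$\\
$D_3$&$|p|=2e^{-\pi\kappa_0}/\pi$\\
\bottomrule
\end{tabular}
\medskip
\caption{The end data. Here $B$ is the beta function and $\gamma_j=K_j\ell_j^{-1/\beta}$. The constants equal those of~\cite[Table~3]{Cao}.}\label{tab:ends}
\end{table}

\subsection{The logarithmic constant}

\begin{proposition}\label{prop:kappa}
Let $\varkappa\in\C^*$, and let $(S,\omega,4\pi\varkappa\,\dd\lambda)$ be an ALG$^*$ instanton with fiber area $4\pi^2$. Then
\[
 \kappa_0=\frac1{2\pi}\log|j_0|-\frac\nu\pi\log(4\pi|\varkappa|).
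\]
For $|\varkappa|=1$ this is the relation in Table~\ref{tab:ends}.
\end{proposition}

\begin{proof}
Let $(\varpi,\tau\varpi)$ be an oriented basis of periods of $\theta$, with $\varpi$ the period on the short circle. In the model, $\theta=(V\dd\vartheta+i\Theta)/(2CU)$. Therefore $|\varpi|\sim\pi r/|u|$ and $\Ima\tau=V+o(1)$, because the relative errors decay like a power of $r$.

On the spectral curve $\theta=2\pi\varkappa\,\dd z/y$. The classical formulas $\varpi^4\,\mathsf I=(4\pi^2\varkappa)^4E_4(\tau)$ and $j\sim e^{-2\pi i\tau}$ give
\[
 |\varpi|\sim4\pi^2|\varkappa|\,|u|^{-1/2},\qquad2\pi\Ima\tau=\log|j_0|+\nu\log|u|+o(1).
\]
Comparing the two values of $|\varpi|$ gives $r\sim4\pi|\varkappa|\,|u|^{1/2}$. Comparing the two values of $\Ima\tau$ then gives $\kappa_0$, and~\eqref{eq:j0} gives the table.
\end{proof}

\subsection{The ALG coefficient}

As in~\cite{Cao}, the coefficient $\cv$ refers to the rotated triple $(\omega_I,\omega_K,-\omega_J)$, whose holomorphic form is $-i\Omega$. This triple is again ALG, since rotating $U$ absorbs the phase. By~\cite[Section~5]{CV} there is a chart in which the term of order $r^{1/\beta-2}$ occurs only in the third form, and
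\begin{equation}\label{eq:cv}
 -i\Omega=\dd U\wedge\dd v+i\Rea\bigl(\overline{\cv}\,(U^{1/\beta})''\,\dd U\wedge\dd\bar v\bigr)+O(r^{1/\beta-2-\epsilon}).
\end{equation}
This defines $\cv$. Equivalently, the leading correction to the third form has potential $2\Ima(\overline{\cv}\,U^{1/\beta})$. If $\xi\Lambda=\Lambda$, the model automorphism $(U,v)\mapsto(\xi U,\xi^{-1}v)$ preserves this normal form and multiplies $\cv$ by a root of unity.

\begin{proposition}\label{prop:cv}
Let $(S,\omega,4\pi\,\dd\lambda)$ be an instanton of type $A_j$ with fiber area $4\pi^2$. After a model automorphism, $U\sim\ell_ju^\beta$ and $\cv=i\gamma_j\bar a$.
\end{proposition}

\begin{proof}
Contract~\eqref{eq:cv} with $\partial_U$ and restrict to a distant fiber. The result is $-i(\partial_Uu)\theta$. Along the fiber, $\partial_Uu$ and $(U^{1/\beta})''$ are constant up to a relative error $O(1/r)=o(r^{1/\beta-2})$. So the period of $-i\theta$ on the cycle $\varpi\in\Lambda$ is
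\begin{equation}\label{eq:side1}
 (\partial_Uu)^{-1}\Bigl(\varpi+\tfrac i2\overline{\cv}\,(U^{1/\beta})''\,\bar\varpi+o(r^{1/\beta-2})\Bigr).
\end{equation}

For the second computation we use the bilinear relation, as in~\cite[Section~7.3]{Cao}. Start with all parameters zero, so that $y^2$ is $z^3+u$, $z^4+u$ or $z^4+uz$. At $u=1$ the period lattice of $\dd z/y$ is $i\Pi(\Z+\tau_0\Z)$, where
\[
 \Pi=2\int_1^\infty\frac{\dd x}{\sqrt{x^3-1}}=\tfrac23B(\tfrac16,\tfrac12)\ \text{ for }A_0,A_2,\qquad
 \Pi=\int_\R\frac{\dd x}{\sqrt{x^4+1}}=\tfrac12B(\tfrac14,\tfrac14)\ \text{ for }A_1.
\]
The substitution $z\mapsto1/z$ reduces $A_2$ to $A_0$ here. Since $\ell_j=\Pi\sqrt{\Ima\tau_0}/\beta$, homogeneity shows that $-i\theta=-4\pi i\,\partial_u\lambda$ has period lattice $\beta\ell_ju^{\beta-1}\Lambda$. This identifies the first homology of the curve with $\Lambda$.

Now let $a$ vary while the residues stay zero, and define $Z,W$ by $-4\pi i\oint_\varpi\lambda=Z\varpi+W\bar\varpi$. At $a=0$ we have $Z=\ell_ju^\beta$ and $W=0$. The form $\partial_u\lambda=\dd z/2y$ is holomorphic. At $a=0$, the form $\partial_a\lambda$ is $z\,\dd z/2y$ in $A_0$ and $z^2\dd z/2y$ in $A_1,A_2$. The product of a local primitive of $\partial_a\lambda$ with $\partial_u\lambda$ has residue $-1$ at the point over $\infty$ in $A_0$. In $A_1,A_2$ it has residue $-1/4$ at each of the two points over $\infty$. For an oriented basis $\varpi_1,\varpi_2$ of $\Lambda$, Riemann's bilinear relation gives
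\[
 \oint_{\varpi_1}\partial_a\lambda\oint_{\varpi_2}\partial_u\lambda-\oint_{\varpi_2}\partial_a\lambda\oint_{\varpi_1}\partial_u\lambda=-\frac{iK_j}4.
\]
As $\Lambda$ has covolume $4\pi^2$, this says that $W_aZ_u=K_j/2$ at $a=0$. Hence, at $a=0$,
\[
 \partial_a\Bigl(\frac{W_u}{Z_u}\Bigr)=\frac{K_j}2\frac{\dd^2u}{\dd Z^2}=\frac{\gamma_j}2(Z^{1/\beta})''.
\]

For general parameters, rescaling $z$ shows that $u^{1-\beta}$ times a period of $\theta$ is a holomorphic function of $au^{1-2\beta}$ and the $\rho_su^{-\beta}$ near zero. The latter variables are $o(|u|^{1-2\beta})$. With $Z_0=\ell_ju^\beta$, the period of $-i\theta$ on $\varpi$ is therefore
\begin{equation}\label{eq:side2}
 N(u)\Bigl(\varpi+\tfrac12\gamma_ja\,(Z_0^{1/\beta})''\,\bar\varpi+o(|u|^{1-2\beta})\Bigr),\qquad N(u)\sim\beta Z_0/u,
\end{equation}
where $N$ does not depend on $\varpi$.

Since $(\partial_Uu)^{-1}\sim\beta U/u$, the leading terms of~\eqref{eq:side1} and~\eqref{eq:side2} show that $Z_0/U$ tends to a number $\xi$ with $\xi\Lambda=\Lambda$. A model automorphism makes $\xi=1$, and the two labelings of the cycles then agree. The coefficients of $\bar\varpi$ give $i\overline{\cv}=\gamma_ja$.
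\end{proof}

\section{Realization of the seven types}\label{sec:real}

\subsection{The Hitchin metrics are gravitational instantons}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By Section~\ref{sub:inverse}, $\cM=S=Y\setminus F_\infty$ has the stated marking and periods. We claim that $[\omega_I]$ is the restriction of a K\"ahler class on $Y$.

By~\eqref{eq:classes} it extends to a real divisor class of degree $4\pi^2$ on $F$. This class is positive on the components of the finite fibers because $\omega_I$ is K\"ahler. The intersection form on the components of $F_\infty$ has kernel $\R F$. So, by adding a combination of these components, we can make the class positive on each of them as well. Positivity on all fiber components is a finite set of open conditions. The class is thus a positive combination of relatively ample rational classes, and it becomes K\"ahler after we add a large multiple of $F$. This proves the claim.

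Theorem~\ref{thm:known}(b) now gives an instanton $(S,\omega_0,\Omega)$ with $[\omega_0]=[\omega_I]$. For the $D$ types we take $\kappa_0$ from Table~\ref{tab:ends}, and Proposition~\ref{prop:kappa} forces $\varkappa=1$. By Theorems~\ref{thm:gradient} and~\ref{thm:rigid}, $(\omega_I,\Omega)=T^*(\omega_0,\Omega)$. Hence $\cM$ is a complete instanton of the stated type. Propositions~\ref{prop:kappa} and~\ref{prop:cv} give its end datum, and their formulas take every value.
\end{proof}

\subsection{Normal forms of the elliptic surfaces}

The next statement is an explicit counterpart, for elliptic fibrations, of Sakai's classification of the Painlev\'e surfaces~\cite{Sak}.

\begin{proposition}\label{prop:normal}
Let $Y$ be a rational elliptic surface with a fiber $F_\infty$ of a type in Table~\ref{tab:types}, and let $\operatorname{div}\Omega=-F_\infty$. Then $(Y\setminus F_\infty,\Omega)\cong(S,4\pi\,\dd\lambda)$ for some member of the corresponding family.
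\end{proposition}

\begin{proof}
For these fiber types, a Weierstrass equation $\eta^2=\xi^3+A(u)\xi+B(u)$ has $\deg A\le2$ and $\deg B\le3$. The cubic part in $(\xi,u)$ of its right side has a repeated factor, since otherwise $F_\infty$ would have type $\mathrm I_0^*$. Adding a multiple of $u$ to $\xi$ makes this factor $\xi$. The equation becomes
\[
 \eta^2=\kappa^2u^2+g(\xi)u+f(\xi),\qquad\deg f=3,\quad\deg g\le2,\quad(\kappa,g)\ne(0,0).
\]

Suppose that $\kappa=0$ and that $g$ is constant or has a double root. Then the equation already has the form~\eqref{eq:spectral}, with a ramified pole at infinity. A double root of $g$ is at most a simple root of $f$, because the generic fiber is smooth. We obtain the poles of $A_0$, $D_0$ or $D_1$.

In all other cases we claim that there are polynomials $l,g_1,g_2$ with
\[
 g=2\kappa l+g_1,\qquad f=l^2+g_1g_2,\qquad\deg l\le1,\quad\{\deg g_1,\deg g_2\}=\{1,2\}.
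\]
If $\kappa=0$, take $g_1=g$ and choose $l$ with $l^2=f$ at its simple roots. If $\kappa\ne0$, take for $g_1$ a factor of $g^2-4\kappa^2f$. We choose it quadratic with the same leading coefficient as $g$ if $\deg g=2$, and linear otherwise. Then $l=(g-g_1)/2\kappa$ has degree at most one, and $g_1$ divides $f-l^2$. This proves the claim.

The equation now reads $\eta^2=(\kappa u+l)^2+g_1(u+g_2)$. The substitution $\eta=\kappa u+l+zg_1$ turns it into
\[
 (1-2\kappa z)u=g_1z^2+2lz-g_2=:N_2(z)\xi^2+N_1(z)\xi+N_0(z).
\]
With $y=2N_2\xi+N_1$ we obtain~\eqref{eq:spectral}, where $P_0=N_1^2-4N_2N_0$ and $\delta=4N_2(1-2\kappa z)$.

If $\deg g_1=1$, then $N_2$ is a nonzero constant and $\deg N_1=2$. The pole at infinity is unramified, and we obtain the poles of $A_1$ for $\kappa=0$ and of $A_2$ for $\kappa\ne0$. If $\deg g_1=2$, then $N_2$ is a nonzero multiple of $z^2$ and $N_1(0)\ne0$. So $z=0$ is an unramified double pole. For $\kappa\ne0$ there are two further tame poles, as in $D_3$. For $\kappa=0$ there is a double pole at infinity, as in $D_2$. It is unramified because the coefficient of $z^4$ in $P_0$ is the discriminant of $g$.

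In every case a M\"obius change of $z$ and an affine change of $u$ bring $\lambda^2$, or any nonzero constant multiple of it, to the form in Table~\ref{tab:types}. Relatively minimal elliptic surfaces with isomorphic generic fibers are isomorphic. Lemma~\ref{lem:compact} then shows that the family is the one corresponding to $F_\infty$, and that $\Omega$ is a constant multiple of $\dd\lambda$. Rescaling $\lambda$ makes the constant $4\pi$.
\end{proof}

\subsection{The weights of a K\"ahler class}

\begin{lemma}\label{lem:positive}
Let $\omega$ be a K\"ahler form on $S$ with fiber area $4\pi^2$. Then $[\omega]/4\pi^2=H/2-\sum t_se_s$ for unique real numbers $t_s$, and these satisfy~\eqref{eq:star}.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:lattice} gives the expansion. If $y_s=0$, the curve $C_s$ is a proper part of a fiber and has area $-4\pi^2t_s$. Hence $-1<t_s<0$.

Suppose that no pole is ramified and that $\sum\varepsilon_s\rho_s=0$. Take $u$ and $G$ as in~\eqref{eq:split}. The fiber over $u$ contains the strict transform of the graph $y=G(z)$. It also contains every $C_s$, and $\sigma_s$ then meets the fiber in $C_s$ only. Add to the graph those $C_s$ for which $\varepsilon_s=-1$. The resulting effective cycle has $k=\hf$ and $x_s=-\varepsilon_s/2$, so its area is $2\pi^2(1+\sum\varepsilon_st_s)>0$. The same argument applies to $-\varepsilon$.
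\end{proof}

In type $D_3$, elementary modifications do not always reach the alcove. We use a symmetry that goes back to Okamoto's study of the fifth Painlev\'e equation~\cite{Oka}.

\begin{lemma}\label{lem:D3}
In type $D_3$, let $\omega$ be a K\"ahler form on $Y\setminus F_\infty$ with fiber area $4\pi^2$. The isomorphism of Proposition~\ref{prop:normal} can be chosen so that the numbers $t_s$ of $\omega$ satisfy~\eqref{eq:alcove}.
\end{lemma}

\begin{proof}
Let $r_0,r_c,r_1$ be the real periods in the basis of Table~\ref{tab:periods}, and put $r_4=1-r_0-r_c-r_1$. We need all four numbers to be nonnegative. Since $H=\sigma_\infty+\sigma_\infty'$,
\[
 [\omega]/4\pi^2=r_0\sigma_0+r_1\sigma_1+r_c\sigma_\infty'+r_4\sigma_\infty.
\]
If $r_s<0$ for $s=0$ or $1$, then $c_s\ne0$ by Lemma~\ref{lem:positive}. We may then exchange the labels at $s$. This negates $r_s$ and adds it to $r_c$ and $r_4$, which is the reflection in the wall $r_s=0$.

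Define $w$ by $\lambda=\bigl(p(1-2w)+c_0/z+c_1/(z-1)\bigr)\dd z$. Then $(z,w)$ are birational coordinates, $\dd\lambda=2p\,\dd z\wedge\dd w$, and
\[
 u=4p^2z(z-1)w(w-1)-4p(c_0+c_1)zw+4pc_0w+2p(c_0+c_1-m)z+\mathrm{const}.
\]
The last three nonconstant terms have coefficients that are independent linear forms in $(c_0,c_1,m)$. So exchanging $z$ with $w$ and replacing $p$ by $-p$ presents $(S,\dd\lambda)$ as another member of the family.

On the generic fiber, $\sigma_0,\sigma_1,\sigma_\infty',\sigma_\infty$ are the points $(z,w)=(0,\infty),(1,\infty),(\infty,0),(\infty,1)$. The exchange therefore swaps $(r_0,r_1)$ with $(r_c,r_4)$. Conjugating by it, we can also reflect in the wall $r_c=0$ or $r_4=0$ whenever that coordinate is negative. Each such reflection reduces the number of root hyperplanes separating the periods from the alcove, so the process terminates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
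Scale the instanton $(X,\omega,\Omega)$ to have fiber area $4\pi^2$. By Theorem~\ref{thm:known}(a) and Proposition~\ref{prop:normal}, we may identify $(X,\Omega)$ with $(S,4\pi\,\dd\lambda)$. In type $D_3$ we choose the identification by Lemma~\ref{lem:D3}.

Multiplying $\lambda$ by $e^{i\phi}$ is a hyperk\"ahler rotation. In a $D$ family it multiplies the leading parameter by $e^{i\nu\phi}$, so we can make that parameter positive. A dilation of $z$ then gives $p_0=p_\infty=\sqrt h$ in $D_0,D_2$, and $p=1$ in $D_1$.

Take the weights $t_s$ from Lemma~\ref{lem:positive}. They satisfy~\eqref{eq:star}, so the moduli space $\cM$ is $S$. Its holomorphic form is $\Omega$ by~\eqref{eq:Omega}, and its K\"ahler class is $[\omega]$ by Proposition~\ref{prop:classes}. Theorems~\ref{thm:gradient} and~\ref{thm:rigid} give a diffeomorphism $X\to\cM$ that preserves the ordered triples.

The parameters are admissible because~\eqref{eq:star} implies~\eqref{eq:adm}. It remains to place them in the domain of Table~\ref{tab:periods} in types $A_1$ and $A_2$. We use the operations of Section~\ref{sub:data}, which do not change $\cM$. Shifts by $2\Z$ and an exchange of labels give $|t_\infty|\le1$ and, in $A_2$, $-1\le t_0\le0$; if $c=0$, the latter already holds. If now $|t_0|+|t_\infty|>1$, one elementary modification at each pole replaces $|t_s|$ by $1-|t_s|$. After exchanging the labels at zero if necessary, we are in~\eqref{eq:alcove}.

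Thus $\cM$ is one of the spaces in part (i). The formulas for its parameters follow from Table~\ref{tab:periods} and Propositions~\ref{prop:kappa} and~\ref{prop:cv}.
\end{proof}

\end{document}
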